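\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand\RR{\mathbb{R}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\Erw{\mathbb{E}}
\newcommand\pr{\mathbb{P}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\eul{\mathrm{e}}
\newcommand\eps{\varepsilon}
\newcommand\Po{\mathrm{Po}}
\newcommand\BP{\mathrm{BP}}
\newcommand\SL{\mathrm{SL}}
\newcommand\cL{\mathcal{L}}
\newcommand\cT{\mathcal{T}}
\newcommand\vX{\vec X}
\newcommand\rf{\rho_{\mathrm{fin}}}
\newcommand\ri{\rho_{\mathrm{inf}}}
\newcommand\rs{\rho_{\mathrm{sing}}}
\newcommand\nuf{\nu_{\mathrm{fin}}}
\newcommand\nui{\nu_{\mathrm{inf}}}
\newcommand\pic{\pi_{d,\mathrm{c}}}

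\title{Random $2$-SAT: The density of the limiting empirical marginal distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"uller, Neininger and Zhu proved that the limiting empirical marginal distribution of random $2$-SAT has its atoms at the rationals, and that it has a continuous part when the average degree $d$ lies in $(1,2)$. We complete its Lebesgue decomposition: for every such $d$, the continuous part is absolutely continuous. Its density is bounded away from zero, lies in $\cL^p$ for some $p>1$, and is unbounded on every interval. For $d\geq5/4$ we determine exactly which $\cL^p$ spaces contain it. The Lebesgue decomposition extends to all fixed points of the density evolution of random $k$-SAT on $(0,1)$, for every $k\geq3$ and every degree. The proof identifies the continuous part as the stationary measure of a random walk on $\SL_2(\RR)$.
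\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Few random constraint satisfaction problems are understood as well as random $2$-SAT. Its satisfiability threshold was found by Chv\'atal and Reed \cite{CR} and by Goerdt \cite{Goerdt}. Below the threshold, Achlioptas et al.\ \cite{2sat} confirmed the prediction of Monasson and Zecchina \cite{MZ} for the exponential growth rate of the number of solutions, and a central limit theorem followed in \cite{2satclt}. The growth rate is a functional of a probability measure $\pi_d$ on the unit interval, where $d$ is the average degree of a variable. This measure describes how strongly a typical variable leans towards `true' in a uniformly random solution. It is given only implicitly, by a nonlinear distributional equation.

The fine structure of $\pi_d$ was first studied by M\"uller, Neininger and Zhu \cite{MNZ}. They realised $\pi_d$ as the law of the root marginal of a Galton--Watson tree. Finite trees give an atom at every rational number in $(0,1)$, while infinite trees give a continuous part of full support. Their result does not say whether the continuous part is absolutely continuous, singular, or a mixture of the two. Singularity is a real possibility. If the tree is replaced by an infinite path with random signs, the distribution function of the root marginal is Minkowski's question mark function, which is singular \cite{Salem}, and for $d$ close to $1$ the infinite trees consist mostly of long paths decorated with finite trees. Lyons, Pemantle and Peres \cite{LPP} asked the analogous question for the conductance of a Galton--Watson tree.

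In this article we show that $\pi_d$ has no singular continuous part anywhere in the satisfiable regime, and we study how regular its density is. It turns out that the strongly biased variables create a singularity of the density at every rational number.

\subsection{Main results}
Let $\vec\Phi$ be the formula on the variables $x_1,\ldots,x_n$ that consists of $\Po(dn/2)$ independent, uniformly random clauses of length two. For $d<2$ it is satisfiable with high probability. In that case let $\vec\mu_i$ be the proportion of its solutions that set $x_i$ to `true'. By \cite[Corollary 1.3]{2sat}, the empirical distribution $n^{-1}\sum_i\delta_{\vec\mu_i}$ converges weakly in probability to a deterministic probability measure $\pi_d$ on $(0,1)$. Our starting point is the following.

\begin{theorem}[\cite{MNZ}]\label{thm:MNZ}
For $d\in(0,2)$ the set of atoms of $\pi_d$ is $\QQ\cap(0,1)$. The measure $\pi_d$ is discrete if $d\leq1$. If $d>1$, its continuous part $\pic$ is non-zero and has support $[0,1]$.
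\end{theorem}

Our first result determines the measure class of the continuous part.

\begin{theorem}\label{thm:ac}
For every $d\in(1,2)$ the measure $\pic$ is absolutely continuous, and its density $f_d$ is bounded below on $(0,1)$ by a positive constant. In particular, $\pic$ is equivalent to Lebesgue measure.
\end{theorem}

The singularities of $f_d$ are governed by an exponent which measures the mass of $\pi_d$ near the endpoints.

\begin{proposition}\label{prop:tail}
For every $d\in(1,2)$ there is a unique $\alpha_d>0$ such that
\begin{align}\label{eq:alpha}
\int\Big(\frac{x}{1-x}\Big)^{\alpha_d}\dd\pi_d(x)=\frac2d.
\end{align}
It satisfies $\alpha_d<1$ and $(2-d)/3\leq\alpha_d\leq3(2-d)$. Moreover, $\int x^{-\lambda}\dd\pi_d(x)$ is finite if and only if $\lambda\leq\alpha_d$.
\end{proposition}

\begin{theorem}\label{thm:Lp}
Let $d\in(1,2)$ and $p_d=1/(1-\alpha_d)$, and let $I\subseteq(0,1)$ be any non-empty open interval.
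\begin{itemize}
\item[i)] The distribution function of $\pic$ is not H\"older continuous on $I$ with any exponent larger than $\alpha_d$. In particular, $f_d\notin\cL^p(I)$ for all $p\in(p_d,\infty]$.
\item[ii)] We have $f_d\in\cL^p(0,1)$ for some $p>1$.
\item[iii)] If $d\geq5/4$, then $f_d\in\cL^{p_d}(0,1)$. Hence, for these $d$,
\[f_d\in\cL^p(I)\quad\Longleftrightarrow\quad p\leq p_d,\]
and the best H\"older exponent of the distribution function of $\pic$ on $I$ is $\alpha_d$.
\end{itemize}
\end{theorem}

For instance, Lemma~\ref{lem:alpha} below shows that $f_{5/4}$ is square integrable, whereas for $d\geq7/5$ the density is not square integrable on any interval.

\begin{remark}
We expect Theorem~\ref{thm:Lp} iii) to hold for all $d\in(1,2)$, but we have not proved it for $1<d<5/4$. In that range we only show that the critical integrability exponent lies in $(1,p_d]$. The restriction $d\geq5/4$ is needed only for the numerical estimates in Section~\ref{sec:sharp}.
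\end{remark}

Absolute continuity is not special to clauses of length two. For $k\geq2$ and a probability measure $\pi$ on $(0,1)$, let $\BP_{d,k}(\pi)$ be the law of $\vec\Pi^-/(\vec\Pi^-+\vec\Pi^+)$, where $\vec\Pi^\pm$ are independent copies of
\[\prod_{i=1}^{\vec N}\Big(1-\prod_{j=1}^{k-1}\vec\mu_{i,j}\Big)\]
and $\vec N\sim\Po(d/2)$ and the $\vec\mu_{i,j}\sim\pi$ are independent. This is the density evolution operator of random $k$-SAT. The measure $\pi_d$ is a fixed point of $\BP_{d,2}$ \cite{2sat}. For $k\geq3$ and $d$ below the Gibbs uniqueness threshold, Chatterjee et al.\ \cite{uniq} express the growth rate of the number of solutions through a fixed point of $\BP_{d,k}$. Call $(d,k)$ \emph{admissible} if either $k=2$ and $0<d<2$, or $k\geq3$ and $d>0$. Let $q$ be the smallest fixed point in $[0,1]$ of
\[G(a)=\exp(d(a^{k-1}-1)).\]
This is the extinction probability of the underlying Galton--Watson tree, and $q<1$ if and only if $d(k-1)>1$.

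\begin{theorem}\label{thm:k}
Let $(d,k)$ be admissible and let $\pi$ be any probability measure on $(0,1)$ with $\BP_{d,k}(\pi)=\pi$. Then $\pi$ is the sum of a measure of mass $q$ on $\QQ\cap(0,1)$ and an absolutely continuous measure of mass $1-q$. If $d(k-1)>1$, the latter is equivalent to Lebesgue measure. For $k=3$, as for $k=2$, every rational number in $(0,1)$ is an atom of $\pi$.
\end{theorem}

\subsection{Proof strategy}
The proof of absolute continuity has two steps. The first produces some absolutely continuous mass, and the second shows that this leaves no room for a singular continuous part. In both statements, $(d,k)$ is admissible, $d(k-1)>1$, and $\pi$ is as in Theorem~\ref{thm:k}.

\begin{proposition}\label{prop:comp}
On every compact subinterval of $(0,1)$, the measure $\pi$ dominates a positive multiple of Lebesgue measure.
\end{proposition}

\begin{proposition}\label{prop:zeroone}
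The part of $\pi$ that is singular with respect to Lebesgue measure has mass $q$ or mass $1$.
\end{proposition}

As in \cite{MNZ}, we work with log-likelihood ratios and separate the contributions of finite and infinite subtrees. The new observation behind Proposition~\ref{prop:comp} is that the root marginal is a M\"obius function of the marginal of any one infinite subtree. The contribution of the infinite trees is therefore a stationary measure of a random walk on $\SL_2(\RR)$. The step distribution of this walk involves the unknown measure $\pi$, but we only need qualitative information about it. A theorem of Li \cite{Li}, which builds on work of Bourgain and Dyatlov \cite{BD}, then gives polynomial Fourier decay. The exponent may be tiny, but with positive probability the root has so many infinite subtrees that the sum of their contributions has a density. Improving Fourier decay through independent summands is a familiar device for linear distributional equations, see e.g.\ \cite{Liu}. Proposition~\ref{prop:zeroone} is a version of the zero-one law for inherited properties of Galton--Watson trees \cite[Chapter 5]{LP}.

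For Proposition~\ref{prop:tail} we derive an implicit equation for the moment generating function of the log-likelihood ratio and locate its branch point, as in the enumeration of trees. For Theorem~\ref{thm:Lp}, we use absolute continuity to show that, as far as integrability is concerned, roots with several infinite subtrees are only a small perturbation. What remains is to estimate the norm of a linear operator.

\section{Preliminaries}
Up to and including Section~\ref{sec:zeroone}, $(d,k)$ is admissible and $\pi$ is a fixed point of $\BP_{d,k}$. Define
\[\psi(x)=\frac{\eul^x}{1+\eul^x},\qquad L(x)=\log(1+\eul^x),\qquad J(x_1,\ldots,x_{k-1})=-\log\Big(1-\prod_{j=1}^{k-1}\psi(x_j)\Big).\]
For $k=2$ we have $J=L$. For a finite measure $\tau$ on $\RR$ and $\lambda\geq0$ we write
\[|\tau|=\tau(\RR),\qquad|\tau|_\lambda=\int\eul^{\lambda|x|}\dd\tau(x),\qquad\exp^*(\tau)=\sum_{n\geq0}\frac{\tau^{*n}}{n!}.\]
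Note that $|\tau*\tau'|_\lambda\leq|\tau|_\lambda|\tau'|_\lambda$. Absolutely continuous measures are identified with their densities, and inequalities between densities hold almost everywhere.

\subsection{Finite and infinite trees}\label{sec:fininf}
For a finite measure $\zeta$ on $\RR^{k-1}$ let $S\zeta=\frac12(J_*\zeta+(-J)_*\zeta)$, where $J_*$ denotes the pushforward. For a finite measure $\tau$ on $\RR$ put
\[\Psi(\tau)=\eul^{-d}\exp^*\big(d\,S\tau^{\otimes(k-1)}\big).\]
The map $\Psi$ is monotone and continuous along increasing sequences, its values are symmetric measures, and $|\Psi(\tau)|=G(|\tau|)$. Let $\rho=(\psi^{-1})_*\pi$ be the law of the log-likelihood ratio. Since $\psi^{-1}(\vec\Pi^-/(\vec\Pi^-+\vec\Pi^+))=\log\vec\Pi^--\log\vec\Pi^+$, the fixed point equation becomes
\begin{align}\label{eq:fix}
\rho=\Psi(\rho).
\end{align}
Thus $\rho$ is compound Poisson with intensity $d$ and jump distribution $\nu=S\rho^{\otimes(k-1)}$.

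The iterates $\Psi^\ell(0)$ of the zero measure increase to a measure $\rf\leq\rho$ with $\Psi(\rf)=\rf$ and $|\rf|=q$. This is the contribution of the finite trees. By induction on $\ell$, it is concentrated on $\log\QQ_{>0}$. Put
\[\ri=\rho-\rf,\qquad\nuf=S\rf^{\otimes(k-1)},\qquad\nui=\nu-\nuf.\]
All these measures are non-negative and symmetric. The atoms of $\rf=\eul^{-d}\exp^*(d\nuf)$ are the finite sums of atoms of $\nuf$. Hence they form an additive group, which contains $J(x_1,\ldots,x_{k-1})$ whenever it contains $x_1,\ldots,x_{k-1}$. From \eqref{eq:fix} we get $\rho=\rf*\exp^*(d\nui)$, and therefore
\begin{align}\label{eq:inf}
\ri=\rf*\big(\exp^*(d\nui)-\delta_0\big)=\sigma*\nui,\qquad\text{where}\quad\sigma=\rf*\sum_{n\geq1}\frac{d^n}{n!}\,\nui^{*(n-1)}.
\end{align}
Observe that $d\rf\leq\sigma\leq d\rho$.

\subsection{Fourier decay of stationary measures}
The group $\SL_2(\RR)$ acts on the projective line $\pr^1=\RR\cup\{\infty\}$ by M\"obius transformations. A probability measure $\omega$ on $\pr^1$ is stationary for a probability measure $\mu$ on $\SL_2(\RR)$ if $\omega=\int\Gamma_*\omega\dd\mu(\Gamma)$. We use the following special case of Li's theorem.

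\begin{theorem}[{\cite[Theorem 1.5]{Li}}]\label{thm:Li}
Let $\mu$ be a Borel probability measure on $\SL_2(\RR)$ whose support generates a Zariski dense subgroup, and suppose that $\int\|\Gamma\|^\eps\dd\mu(\Gamma)<\infty$ for some $\eps>0$. Let $\omega$ be its stationary measure on $\pr^1$, which is unique. Then there is $\delta>0$ such that, for all smooth $\phi:\pr^1\to\RR$ and $\chi:\pr^1\to[0,1]$ with $\phi'\neq0$ on the support of $\chi$,
\[\int\eul^{\mathrm it\phi}\chi\dd\omega=O(|t|^{-\delta})\qquad\text{as }|t|\to\infty.\]
\end{theorem}

\section{Proof of Proposition~\ref{prop:comp}}

\subsection{Exponential moments}
We begin with the moment bound that Theorem~\ref{thm:Li} requires.

\begin{lemma}\label{lem:exp}
There is $\eps>0$ with $|\rho|_\eps<\infty$.
\end{lemma}
\begin{proof}
Let $\vX,\vX_1,\vX_2,\ldots$ be independent with law $\rho$. We have $J(x_1,\ldots,x_{k-1})\leq L(\min_jx_j)\leq\log2+\min_jx_j^+$. Hence
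\[J(\vX_1,\ldots,\vX_{k-1})\leq C+\vec B\vX_1^+\]
for a constant $C$ and a Bernoulli variable $\vec B$ that is independent of $\vX_1$ and whose mean $\theta$ satisfies $\theta d/2<1$. Indeed, for $k=2$ take $C=\log2$ and $\vec B=1$. For $k\geq3$ let $\vec B$ be the indicator of $\{\vX_2>C-\log2\}$, with $C$ large. Discarding the negative jumps in \eqref{eq:fix}, we see that $\vX^+$ is stochastically dominated by $\sum_{i\leq\vec N}(C+\vec B_i\vX_i^+)$. Here $\vec N\sim\Po(d/2)$, the $\vec B_i$ are copies of $\vec B$, and all variables are independent.

Let $\vec Z_0=0$, and let $\vec Z_{n+1}$ be distributed as $\sum_{i\leq\vec N}(C+\vec B_i\vec Z_{n,i})$ with independent copies $\vec Z_{n,i}$ of $\vec Z_n$. Iterating the domination $n$ times bounds $\vX^+$ by $\vec Z_n$ plus a sum of copies of $\vX^+$ whose expected number of terms is $(\theta d/2)^n$. Thus
\[\pr(\vX>t)\leq\pr(\vec Z_n>t)+(\theta d/2)^n\qquad(t\geq0).\]
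Furthermore, $\Erw[\eul^{\lambda\vec Z_{n+1}}]=F_\lambda(\Erw[\eul^{\lambda\vec Z_n}])$, where $F_\lambda(u)=\exp(\frac d2(\eul^{\lambda C}(1-\theta+\theta u)-1))$. Since $F_0(1)=1$ and $F_0'(1)<1$, there are $u>1$ and $\lambda>0$ with $F_\lambda(u)\leq u$. Then $\Erw[\eul^{\lambda\vec Z_n}]\leq u$ for all $n$, and so $\pr(\vX>t)\leq u\eul^{-\lambda t}$. The claim follows because $\rho$ is symmetric.
\end{proof}

\subsection{A random walk on $\SL_2(\RR)$}
Assume now that $d(k-1)>1$, so that $\ri\neq0$. For $b\in(0,1]$ let $J_b(x)=-\log(1-b\psi(x))$. Let $\beta$ be the image of the measure $\sum_{j=1}^{k-1}\rf^{\otimes(j-1)}\otimes\rho^{\otimes(k-1-j)}$ on $\RR^{k-2}$ under the map $x\mapsto\prod_i\psi(x_i)$. For $k=2$ this means $\beta=\delta_1$. The symmetry of $J$ and the telescoping identity
\[\rho^{\otimes(k-1)}-\rf^{\otimes(k-1)}=\sum_{j=1}^{k-1}\rf^{\otimes(j-1)}\otimes\ri\otimes\rho^{\otimes(k-1-j)}\]
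give
\begin{align}\label{eq:nui}
\nui=\frac12\int\big((J_b)_*\ri+(-J_b)_*\ri\big)\dd\beta(b).
\end{align}
Since $\rf$ has an atom at $0$, the measure $\beta$ has an atom at $b_0=2^{2-k}$.

\begin{lemma}\label{lem:walk}
The image $\omega$ of $\ri/(1-q)$ under $x\mapsto\eul^x\in\pr^1$ is stationary for a measure $\mu$ that satisfies the hypotheses of Theorem~\ref{thm:Li}.
\end{lemma}
\begin{proof}
Comparing masses in \eqref{eq:inf} and \eqref{eq:nui} shows that $|\sigma||\beta|=1$. Let $(\vec\eta,\vec b)$ have law $\sigma\otimes\beta$ and let $\vec s$ be an independent uniform sign. As $\ri$ is symmetric, \eqref{eq:inf} and \eqref{eq:nui} say that $\ri$ is stationary under the random map $x\mapsto\vec\eta+\vec sJ_{\vec b}(\vec sx)$. In the coordinate $y=\eul^x$, this map is the action of $\Gamma_{\vec s}(\vec\eta,\vec b)\in\SL_2(\RR)$, where
\[\Gamma_+(\eta,b)=\frac1{\sqrt{b\eul^\eta}}\begin{pmatrix}\eul^\eta&\eul^\eta\\1-b&1\end{pmatrix},\qquad
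\Gamma_-(\eta,b)=\frac1{\sqrt{b\eul^\eta}}\begin{pmatrix}\eul^\eta&(1-b)\eul^\eta\\1&1\end{pmatrix}.\]
Let $\mu$ be the law of this random matrix. We have $\|\Gamma_\pm(\eta,b)\|\leq2\eul^{|\eta|/2}b^{-1/2}$. Since $\sigma\leq d\rho$, $\rf\leq\rho$ and $1/\psi(x)\leq2\eul^{|x|}$, the moment condition follows from Lemma~\ref{lem:exp}.

The measure $\sigma\geq d\rf$ has atoms at $0$ and at $t_0=J(0,\ldots,0)>0$. So the group generated by the support of $\mu$ contains $\Gamma_\pm(0,b_0)$ and
\[\Gamma_+(t_0,b_0)\Gamma_+(0,b_0)^{-1}=\mathrm{diag}(\eul^{t_0/2},\eul^{-t_0/2}).\]
Its Zariski closure $H$ in $\SL_2(\mathbb C)$ therefore contains all diagonal matrices. If $H$ were a proper subgroup, its identity component would be solvable. The set of fixed points of this component on the complex projective line would then be non-empty, invariant under $H$, and contained in $\{0,\infty\}$. This is impossible, since $\Gamma_+(0,b_0)$ maps $0$ to $1$ and $\Gamma_-(0,b_0)$ maps $\infty$ to $1$.
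\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Choose a smooth, compactly supported $\chi:\RR\to[0,1]$ with $\int\chi\dd\ri>0$, and put
\[\tau=\tfrac12\beta(\{b_0\})\big((J_{b_0})_*(\chi\ri)+(-J_{b_0})_*(\chi\ri)\big).\]
This measure is non-zero and symmetric, and $\tau\leq\nu$ by \eqref{eq:nui}. We apply Theorem~\ref{thm:Li} to the measure $\omega$ from Lemma~\ref{lem:walk}, the cutoff $\chi\circ\log$, and a smooth function on $\pr^1$ that agrees with $J_{b_0}\circ\log$ near the support of the cutoff. As $J_{b_0}'>0$, we obtain $\hat\tau(t)=O(|t|^{-\delta})$ for the Fourier transform of $\tau$.

Fix an even integer $n>1/\delta$. Then $\hat\tau^n$ is non-negative and integrable. So $\tau^{*n}$ has a continuous density, which is positive at $0$ and hence on some interval $(-r,r)$. For every $\ell\geq1$, the measure $\tau^{*n\ell}$ then has a continuous density that is positive on $(-\ell r,\ell r)$. By \eqref{eq:fix},
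\[\rho\geq\eul^{-d}\frac{d^{n\ell}}{(n\ell)!}\,\tau^{*n\ell}.\]
Thus $\rho$ dominates a positive multiple of Lebesgue measure on every compact interval. Since $\psi:\RR\to(0,1)$ is a diffeomorphism, the same is true of $\pi$.
\end{proof}

\section{Proofs of Proposition~\ref{prop:zeroone} and Theorem~\ref{thm:k}}\label{sec:zeroone}

\begin{proof}[Proof of Proposition~\ref{prop:zeroone}]
Let $\rs$ be the singular part of $\rho$, atoms included, and let $a=|\rs|$. Since $\rf\leq\rs$, we have $a\geq q$. All partial derivatives of $J$ are positive. By Fubini's theorem, $S(\tau_1\otimes\cdots\otimes\tau_{k-1})$ is therefore absolutely continuous as soon as one of the $\tau_j$ is, and the same holds for convolutions. Expanding \eqref{eq:fix}, we find that $\rho$ is the sum of $\Psi(\rs)$ and an absolutely continuous measure. Hence $\rs\leq\Psi(\rs)$, and so $a\leq G(a)$. But $G$ is strictly convex and fixes $q$ and $1$, so $G(a)<a$ for $a\in(q,1)$.
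\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
If $d(k-1)\leq1$, then $q=1$ and $\rho=\rf$. Otherwise, Propositions~\ref{prop:comp} and~\ref{prop:zeroone} give $|\rs|=q$, and thus $\rs=\rf$. So $\ri$ is absolutely continuous, and it is equivalent to Lebesgue measure by Proposition~\ref{prop:comp}.

It remains to find the atoms for $k=3$. By Section~\ref{sec:fininf}, the set $\mathbb A=\{\eul^x:\rf(\{x\})>0\}$ is a subgroup of $\QQ_{>0}$, and
\[\frac{1+y_1+y_2}{(1+y_1)(1+y_2)}\in\mathbb A\qquad\text{for all }y_1,y_2\in\mathbb A.\]
For $y\in\mathbb A$, the pairs $(y,1)$ and $(1/y,1/y)$ give the elements $\frac{y+2}{2(y+1)}$ and $\frac{y(y+2)}{(y+1)^2}$. Their quotient shows that $(1+y)/2\in\mathbb A$. The pair $(1,1)$ gives $\frac34\in\mathbb A$, and then $\mathbb A$ successively contains $\frac78$, $\frac{15}{16}$, $\frac54=\frac{15}{16}\cdot\frac43$, $\frac98$ and $2=\frac98(\frac43)^2$. Thus $1+\mathbb A\subseteq\mathbb A$, which forces $\mathbb A=\QQ_{>0}$.
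\end{proof}

\section{Proofs of Proposition~\ref{prop:tail} and Theorem~\ref{thm:ac}}
From now on $k=2$, $d\in(1,2)$ and $\pi=\pi_d$. By Theorem~\ref{thm:k}, the measure $\ri$ has a density $g$, and $\pic=\psi_*\ri$ has a density $f_d$ with $g=(f_d\circ\psi)\psi'$. The operator $S$ is now linear, $\nui=Sg$, and on densities it acts by
\begin{align}\label{eq:S}
S\phi(z)=\frac{\phi(\log(\eul^{|z|}-1))}{2(1-\eul^{-|z|})}.
\end{align}

\subsection{The tail exponent}
Let $\vX\sim\rho$ and $M(\lambda)=\Erw[\eul^{\lambda\vX}]=\Erw[\cosh(\lambda\vX)]$. Then \eqref{eq:alpha} reads $M(\alpha_d)=\gamma$, where $\gamma=2/d\in(1,2)$. Using $L(x)-L(-x)=x$ and the addition formulas, we obtain
\begin{align*}
\kappa_\lambda(x)&:=\cosh(\lambda L(x))+\cosh(\lambda L(-x))-\cosh(\lambda x)-1\\
&\phantom{:}=4\cosh\frac{\lambda x}2\,\sinh\frac{\lambda L(x)}2\,\sinh\frac{\lambda L(-x)}2.
\end{align*}
The first expression shows that $\kappa_1(x)=1/2$ for all $x$. The second shows that $\kappa_\lambda(x)$ is a power series in $\lambda^2$ with non-negative coefficients and leading term $\lambda^2L(x)L(-x)$. Consequently, $K(\lambda)=\Erw[\kappa_\lambda(\vX)]$ is holomorphic in the unit disc, and on $[0,1]$ it increases continuously and strictly from $0$ to $1/2$. Moreover,
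\begin{align}\label{eq:K}
K_0\lambda^2\leq K(\lambda)\leq\lambda^2/2\quad\text{for }\lambda\in[0,1],\qquad\text{where }K_0=\Erw[L(\vX)L(-\vX)].
\end{align}
Since $\rho$ is compound Poisson, $\log M(\lambda)=d(\Erw[\cosh(\lambda L(\vX))]-1)$. By the symmetry of $\rho$, this means that
\begin{align}\label{eq:M}
Q(M(\lambda))=K(\lambda),\qquad\text{where }Q(z)=\gamma\log z-z+1,
\end{align}
for all $\lambda\in[0,1]$ with $M(\lambda)<\infty$. On $(0,\infty)$, the only critical point of $Q$ is $z=\gamma$, where it takes its maximum
\[\Delta=\gamma\log\gamma-\gamma+1\in(0,2\log2-1)\subset(0,1/2).\]

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
Let $\alpha\in(0,1)$ be the solution of $K(\alpha)=\Delta$, and let $\lambda_*=\sup\{\lambda:M(\lambda)<\infty\}$. Lemma~\ref{lem:exp} and \eqref{eq:M} show that $0<\lambda_*\leq\alpha$. On $[0,\lambda_*)$ the function $M$ is continuous, starts at $1$, and avoids the value $\gamma$ because $K<\Delta$ there. By monotone convergence, $M(\lambda_*)\leq\gamma$.

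Suppose that $M(\lambda_*)<\gamma$. Then $Q$ has a holomorphic inverse near $M(\lambda_*)$, and by \eqref{eq:M} the function $Q^{-1}\circ K$ continues $M$ holomorphically to a neighbourhood of $\lambda_*$. This contradicts Landau's theorem, by which the Laplace transform of a positive measure is singular at its abscissa of convergence \cite[Chapter II, Section 5]{Widder}. Hence $M(\lambda_*)=\gamma$, and \eqref{eq:M} gives $\lambda_*=\alpha$. As $M$ is strictly increasing on $[0,\alpha]$ and infinite beyond, $\alpha_d=\alpha$ is the unique positive solution of \eqref{eq:alpha}. For $\lambda>0$, the integral $\int x^{-\lambda}\dd\pi_d=\Erw[(1+\eul^{-\vX})^\lambda]$ is finite exactly when $M(\lambda)$ is.

Finally, \eqref{eq:K} yields
\begin{align}\label{eq:alphabounds}
2\Delta\leq\alpha_d^2\leq\Delta/K_0.
\end{align}
Taylor's formula gives $(\gamma-1)^2/4\leq\Delta\leq(\gamma-1)^2/2$, and the atom of $\rho$ at $0$ gives $K_0\geq\eul^{-2}(\log2)^2>1/18$. Since $\gamma-1=(2-d)/d$, it follows that $(2-d)/3\leq\alpha_d\leq3(2-d)$.
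\end{proof}

In Section~\ref{sec:sharp} we need a more accurate upper bound.

\begin{lemma}\label{lem:alpha}
We have
\[2\Delta\leq\alpha_d^2\leq\frac{\Delta}{(\log2)^2}\Big(1+\frac{1-\log2}{2(\gamma-1)}\Big).\]
In particular, $\alpha_d<0.631$ for $d\geq5/4$.
\end{lemma}
\begin{proof}
Put $t=|x|/2$ and $\Lambda(t)=\log(2\cosh t)$, so that $L(x)L(-x)=\Lambda(t)^2-t^2$. The derivative of $\Lambda(t)-t\coth t$ is $(t-\tanh t)/\sinh^2t\geq0$. Hence
\[\Lambda(t)\geq t\coth t-1+\log2\geq(\log2)\,t\coth t,\]
and so $(\Lambda^2)'=2\Lambda\tanh t\geq2t\log2$. Integrating, we get
\[L(x)L(-x)\geq(\log2)^2-\tfrac14(1-\log2)x^2.\]
On the other hand, $\Erw[\vX^2]=d\,\Erw[L(\vX)^2]=\frac d2(\Erw[\vX^2]+2K_0)$, so that $\Erw[\vX^2]=2K_0/(\gamma-1)$. Therefore
\[K_0\Big(1+\frac{1-\log2}{2(\gamma-1)}\Big)\geq(\log2)^2,\]
and the bounds follow from \eqref{eq:alphabounds}. As a function of $\gamma\geq1$, the quantity $\Delta$ is convex, increasing and zero at $1$, so the upper bound increases with $\gamma$. At $\gamma=8/5$ it equals $0.3972\ldots<0.631^2$.
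\end{proof}

\subsection{Proof of Theorem~\ref{thm:ac}}
Only the uniform lower bound remains to be shown. We first claim that $\int\eul^\xi\dd\sigma(\xi)=\infty$. Otherwise, since $\sigma\geq\frac{d^2}2\rf*\nui$, the function $\eul^\xi$ would be integrable with respect to both $\rf$ and $\nui$. It would then be integrable with respect to $\rho=\rf*\exp^*(d\nui)$, which contradicts $\alpha_d<1$. We may thus fix $R>1$ with $\int_{[1,R]}\eul^\xi\dd\sigma(\xi)\geq2$.

By Proposition~\ref{prop:comp}, there is $\eps>0$ such that $g(x)\geq\eps\eul^{-|x|}$ for $|x|\leq R+1$. Suppose that this bound holds for $|x|\leq T$, where $T\geq R+1$. Then \eqref{eq:S} gives $Sg(z)\geq\frac\eps2\eul^{-z}$ for $z\in[1,T]$. So for $x\in[T,T+1]$, by \eqref{eq:inf},
\[g(x)\geq\int_{[1,R]}Sg(x-\xi)\dd\sigma(\xi)\geq\eps\eul^{-x}.\]
By symmetry and induction, $g(x)\geq\eps\eul^{-|x|}\geq\eps\psi'(x)$ on all of $\RR$. That is, $f_d\geq\eps$.\qed

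\section{Proof of Theorem~\ref{thm:Lp}}

\subsection{Singularities at the rationals}
We start with part i). Suppose that the distribution function of $\pic$ is H\"older continuous on $I$ with exponent $\lambda>\alpha_d$. By Theorem~\ref{thm:MNZ}, the measure $\rf$ has an atom $t$ with $\psi(t)\in I$. By \eqref{eq:inf},
\begin{align}\label{eq:oneinf}
\ri\geq d\,\rf*\nui\geq d\,\rf(\{t\})\,\delta_t*\nui.
\end{align}
Since $L(x)\leq\eul^x$, we obtain, as $\eps\to0$,
\[\tfrac12\ri((-\infty,\log\eps])\leq\nui([0,\eps])=O\big(\ri([t,t+\eps])\big)=O(\eps^\lambda).\]
By symmetry, $\int\eul^{\lambda'x}\dd\ri(x)<\infty$ for $\lambda'\in(\alpha_d,\lambda)$. The first inequality in \eqref{eq:oneinf} implies the same for $\rf$. Hence $M(\lambda')<\infty$, which contradicts Proposition~\ref{prop:tail}. Finally, if $f_d\in\cL^p(I)$, then the distribution function is H\"older continuous on $I$ with exponent $1-1/p$, so that $p\leq p_d$. This proves i).

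\subsection{Reduction to a linear operator}
Let $w(x)=2\cosh x+1$. For $p\in[1,\infty]$ we write $\lambda=1-1/p$ and define
\[\|\phi\|_p=\|\phi w\|_{\cL^p(\RR,\dd x/w(x))}=\|\phi w^\lambda\|_{\cL^p(\RR,\dd x)}.\]
Operator norms are denoted in the same way. Since $1/\psi'=w+1$, we have $f_d\in\cL^p(0,1)$ if and only if $\|g\|_p<\infty$. The bound $w(x+z)\leq\eul^{|z|}w(x)$ and Minkowski's inequality give
\begin{align}\label{eq:conv}
\|\tau*\phi\|_p\leq|\tau|_\lambda\|\phi\|_p
\end{align}
for every finite measure $\tau$. For a positive linear operator $A$, Riesz--Thorin interpolation gives
\begin{align}\label{eq:RT}
\|A\|_p\leq\|A\|_1^{1-\lambda}\|A\|_\infty^\lambda,\qquad\text{and}\quad\|A\|_\infty=\operatorname{ess\,sup}\,wA(1/w).
\end{align}
The weight $w$ is chosen because \eqref{eq:S} yields the simple formula
\begin{align}\label{eq:Sw}
S(1/w)(z)=\frac1{2(2\cosh z-1)}.
\end{align}
In particular, $\|S\|_1=1$ and $\|S\|_\infty=3/2$.

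The roots with exactly one infinite subtree are described by the operator
\[\cT\phi=d\,\rf*S\phi.\]
It satisfies $\|\cT\|_1=c$, where $c=dq$. By the strict convexity of $G$ we have $c=G'(q)<1$. Also $q=\eul^{c-d}$, and hence $c\eul^{-c}=d\eul^{-d}$.

\begin{lemma}\label{lem:criterion}
If $1<p\leq p_d$ and $\|\cT\|_p<1$, then $f_d\in\cL^p(0,1)$.
\end{lemma}
\begin{proof}
Let $h=d\,Sg$ be the density of $d\nui$. As $\lambda\leq\alpha_d$, Proposition~\ref{prop:tail} gives $|\rho|_\lambda<\infty$. Since $L(x)\leq\log2+|x|$, also $|h|_\lambda<\infty$. Write $h=h_1+h_2$, where $h_1$ is the restriction of $h$ to $\{z:|z|\leq R,\ h(z)\leq R\}$. Then $\|h_1\|_p<\infty$. By dominated convergence, we can choose $R$ so large that $\eps=|h_2|_\lambda$ satisfies $\eul^\eps\max\{c,\|\cT\|_p\}<1$. We have $\exp^*(h)-\delta_0=\tau_1*h_1+\tau_2*h_2$, where
\[\tau_1=\exp^*(h_2)*\sum_{n\geq1}\frac{h_1^{*(n-1)}}{n!},\qquad\tau_2=\sum_{n\geq1}\frac{h_2^{*(n-1)}}{n!}.\]
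Here $|\tau_1|_\lambda<\infty$ and $|\tau_2|_\lambda\leq\eul^\eps$. Put $g_0=\rf*\tau_1*h_1$ and $A\phi=\tau_2*\cT\phi$. By \eqref{eq:conv}, we have $\|g_0\|_p<\infty$, $\|A\|_p<1$ and $\|A\|_1<1$. Since $h_2\leq h$, equation \eqref{eq:inf} implies $g\leq g_0+Ag$. As $A$ is positive, iteration gives
\[g\leq\sum_{j<n}A^jg_0+A^ng.\]
The last term tends to $0$ in $\cL^1$. Hence $g\leq\sum_{j\geq0}A^jg_0$, and so $\|g\|_p\leq\|g_0\|_p/(1-\|A\|_p)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lp} ii)]
By \eqref{eq:conv}--\eqref{eq:Sw}, we have $\|\cT\|_p\leq d\,|\rf|_\lambda(3/2)^\lambda$. As $p\downarrow1$, this bound tends to $c<1$ by Lemma~\ref{lem:exp}. So Lemma~\ref{lem:criterion} applies when $p$ is close to $1$.
\end{proof}

\subsection{The sharp exponent}\label{sec:sharp}
Assume that $d\in[5/4,2)$. The function $x\eul^{-x}$ increases on $(0,1)$ and decreases on $(1,\infty)$. From $0.4\,\eul^{-0.4}<2\eul^{-2}$ and $0.786\,\eul^{-0.786}>1.25\,\eul^{-1.25}$ we therefore get
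\begin{align}\label{eq:c}
0.4\leq c\leq0.786.
\end{align}
Let $\vec\xi$ have law $\rf/q$ and put $\vec v=2\cosh\vec\xi$.

\begin{lemma}\label{lem:v}
We have $\Erw[\vec v]\leq2.92$ and $\pr(\vec v=5/2)\geq0.16$.
\end{lemma}
\begin{proof}
Let $m_\ell=q^{-1}\int\eul^x\dd\Psi^\ell(0)$. Then $m_0=0$, and $m_\ell$ increases to $\Erw[\eul^{\vec\xi}]=\Erw[\vec v]/2$. The measure $\tau=\Psi^\ell(0)$ is symmetric and has mass at most $q$, so
\[\int\eul^z\dd(S\tau)(z)=\frac12\int\big(1+\eul^x+\psi(-x)\big)\dd\tau(x)\leq\frac q2\Big(m_\ell+\frac32\Big).\]
Using $q=\eul^{c-d}$, we find $m_{\ell+1}\leq\exp(\frac c2(m_\ell-\frac12))$. Since $\exp(0.393\cdot0.96)<1.46$, induction and \eqref{eq:c} give $m_\ell\leq1.46$ for all $\ell$.

Next, $\rf(\{0\})\geq\eul^{-d}$ and $L(0)=\log2$, so $\rf(\{-\log2,\log2\})\geq d\eul^{-2d}=qc\eul^{-2c}$. The function $c\eul^{-2c}$ is log-concave, and it exceeds $0.16$ at both ends of the interval \eqref{eq:c}.
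\end{proof}

\begin{lemma}\label{lem:sup}
We have $\|\cT\|_\infty\leq1.46\,c$.
\end{lemma}
\begin{proof}
With $u=2\cosh x$ and $v=2\cosh\xi$, the two numbers $2\cosh(x\pm\xi)-1$ have sum $uv-2$ and product $D=u^2-uv+v^2-3>0$. Hence \eqref{eq:Sw} and the symmetry of $\vec\xi$ give
\[w(x)\,\cT(1/w)(x)=\frac c2\,\Erw[W(u,\vec v)],\qquad\text{where }W(u,v)=\frac{(u+1)(uv-2)}{2D}.\]
It suffices to show that $\Erw[W(u,\vec v)]\leq2.92$ for all $u\geq2$. We write $v=2+b$ with $b\geq0$.

First let $u=3+a$ with $a\geq0$. Expanding, we get
\[2D\,(v-W(u,v))=(2+b)a^2-(3+2b)ab+2(3+b)b^2+4a.\]
This is non-negative because $(3+2b)^2\leq8(2+b)(3+b)$. So $\Erw[W(u,\vec v)]\leq\Erw[\vec v]\leq2.92$ by Lemma~\ref{lem:v}.

Now let $u=2+a$ with $0\leq a\leq1$. Then
\[2D\,(3-W(u,v))=6b^2+(6-11a-a^2)b+4a(1+a)\geq6b^2-6ab+4a^2\geq0.\]
Moreover, for $v=5/2$,
\[2D\,\big(\tfrac52-W(u,\tfrac52)\big)=\tfrac52u^2-13u+\tfrac{73}4>0.\]
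So $\Erw[W(u,\vec v)]\leq3-\frac12\pr(\vec v=5/2)\leq2.92$, again by Lemma~\ref{lem:v}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lp} iii)]
Take $p=p_d$, so that $\lambda=\alpha_d$. By \eqref{eq:RT}, \eqref{eq:c} and Lemmas~\ref{lem:alpha} and~\ref{lem:sup},
\[\|\cT\|_p\leq c\cdot1.46^{\alpha_d}\leq0.786\cdot1.46^{0.631}<0.999.\]
Lemma~\ref{lem:criterion} now shows that $f_d\in\cL^{p_d}(0,1)$. The remaining assertions follow from H\"older's inequality and part i).
\end{proof}

\end{document}
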